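\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathsf d}

\title{Central Limit Theorem and Bootstrap Approximation in High Dimensions Beyond Convexity:\\ Near $1/\sqrt n$ Rates via Bounded-Depth Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berry-Esseen bounds with near $n^{-1/2}$ dependence on the sample size and logarithmic dependence on the dimension are known for rectangles, or equivalently, for max statistics. This paper shows that when the covariance matrix is non-degenerate, the phenomenon does not require convexity. The same rate holds for every statistic built from Lipschitz functions of a few coordinates by a bounded number of nested maxima and minima, with polylogarithmic dependence on the number of terms. It also holds for the bootstrap, uniformly over all such statistics. Together with an extension of Nazarov's inequality, this gives Berry-Esseen bounds for unions of exponentially many orthants, and for sets with any bounded number of alternating unions and intersections. The power of the logarithm is shown to grow linearly with the number of alternations. For unrestricted covariance and polylogarithmic depth, a near $n^{-1/4}$ rate is obtained, which covers order statistics of every rank. The proofs combine implicit smoothing with Fourier bounds for Boolean circuits.
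\end{abstract}

\section{Introduction}

Much of high-dimensional inference relies on approximating the law of a sum $S_n=n^{-1/2}\sum_{i=1}^nX_i$ of centered random vectors in $\R^p$ when $p$ far exceeds $n$. For probabilities of rectangles, the theory of such approximations is now close to complete. Bounds with logarithmic dependence on $p$ were introduced by Chernozhukov, Chetverikov and Kato \cite{CCK13,CCK17}, and their rate was improved to near $n^{-1/4}$ in \cite{CCKK22}. When the smallest eigenvalue of the correlation matrix is bounded below, Lopes \cite{L22} reached near $n^{-1/2}$ rates by ``implicit smoothing'', and refinements were given in \cite{KR20,CCK23,AL26}. Following the near $n^{-1/3}$ bound of \cite{GZ26}, the eigenvalue condition was recently removed in \cite{LM26,CCKK26}.

These results concern convex sets, and their proofs use special features of those sets. For instance, \cite{L22} uses the product form of a smoothed rectangle, while \cite{LM26} uses the log-concavity of the facet measures of a polyhedron. Yet many procedures have non-convex acceptance regions. Profiling out a nuisance parameter leads to a minimum of maxima. Cluster-based tests lead to a maximum of minima. Step-up procedures in multiple testing depend on all the order statistics.

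Much less is known in these cases. For min-max statistics, the paper \cite{BBC18} gives couplings with errors of order $n^{-1/6}$ up to logarithms, which become Kolmogorov bounds only after an anti-concentration constant is supplied. The Gaussian anti-concentration and comparison inequalities of \cite{PT23} depend polynomially on the number of terms in the outer minimum. For order statistics, results such as \cite{Koz21,SF26} treat the rank as fixed or depend on it polynomially. This leaves a basic question: for which sets and statistics does the high-dimensional central limit theorem hold at the classical rate?

The answer given here is in terms of \emph{depth}, the number of nested maxima and minima needed to describe a statistic. In the setting of \cite{L22}, Theorem~\ref{thm:main} establishes a near $n^{-1/2}$ rate at every bounded depth. Max statistics are the case of depth one. Theorem~\ref{thm:anti} extends Nazarov's inequality \cite{Naz03} to higher depth, and Theorem~\ref{thm:kolm} deduces Berry-Esseen bounds for non-convex sets. Theorem~\ref{thm:gen} allows any covariance matrix and polylogarithmic depth, at a near $n^{-1/4}$ rate. Theorem~\ref{thm:boot} gives the bootstrap versions. Finally, Proposition~\ref{prop:limits} shows that the depth restriction and the eigenvalue condition in Theorem~\ref{thm:kolm} are both needed.

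The proof starts from the observation of \cite{L22} that the Gaussian summands in a Lindeberg interpolation supply independent noise in each coordinate. What is missing for non-convex sets is a substitute for the derivative bound of Bentkus \cite{Ben90}. To obtain one, we let the first derivative fall on the term that attains the value of the statistic. The other two derivatives then act on the event that this term is the active one. This step parallels the use of facet functions in \cite{LM26}, except that the event is no longer convex. It is, however, computed by a Boolean circuit of bounded depth, so that a theorem of Tal \cite{Tal17}, based on H{\aa}stad's switching lemma \cite{Has86}, controls its Fourier coefficients. Tal's theorem was used earlier in complexity theory to compare biased or correlated bits with uniform ones \cite{RT22,CHLT19}.

A second ingredient is a version of Tal's bound that is proportional to the probability of the event. It shows that the third derivatives of a smoothed distribution function are dominated by its \emph{density}. Each Lindeberg error can therefore be absorbed by a small shift of the threshold, and neither induction nor anti-concentration is needed for the core result.

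\medskip\noindent\emph{Remark.} Two things are not achieved here. For singular covariance matrices and depth at least two, the rate obtained is near $n^{-1/4}$, and whether near $n^{-1/2}$ is possible remains open. Also, the logarithmic factors are not optimal, and for rectangles they are larger than those in \cite{CCKK26}.

\medskip\noindent\emph{Notation.} We put $\log t=\max\{\ln t,1\}$, and $C$ denotes a positive absolute constant that may change at each occurrence. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ of vectors and tensors are entrywise, and $\|U\|_{\psi_1}=\inf\{t>0:\E e^{|U|/t}\le2\}$. A function $T$ is called \emph{Lipschitz} if $|T(x)-T(y)|\le\|x-y\|_\infty$. A Borel set or function is \emph{$k$-local} if it depends on at most $k$ coordinates. For real random variables $U,V$ and $\delta>0$, let $\dd_\delta(U,V)$ be the smallest $\e\ge0$ such that
\[
\P(V\le t-\e)-\delta\ \le\ \P(U\le t)\ \le\ \P(V\le t+\e)+\delta\qquad\text{for all }t\in\R.
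\]
This L\'evy-type distance is symmetric, and $\dd_{\delta+\delta'}(U,W)\le\dd_\delta(U,V)+\dd_{\delta'}(V,W)$.

\medskip\noindent\emph{Outline.} Section~\ref{sec:main} states the results. Section~\ref{sec:steps} reduces Theorem~\ref{thm:main} to a derivative bound, which is prepared in Section~\ref{sec:prep} and proved in Section~\ref{sec:deriv}. Sections~\ref{sec:anti}--\ref{sec:limits} prove the other results, and Section~\ref{sec:back} collects background facts.

\section{Main results}\label{sec:main}

Throughout, $X_1,\dots,X_n\in\R^p$ are centered and i.i.d., with $\max_j\|X_{1j}\|_{\psi_1}\le\nu$ for some $\nu\ge1$. The vector $Y\sim N(0,\Sigma)$ satisfies $\Sigma_{jj}\le1$ for all $j$. We write $\rho$ for the smallest eigenvalue of $\Sigma$, and put
\[
\Delta=\|\E[X_1X_1^\top]-\Sigma\|_\infty .
\]

A \emph{formula} of depth $d\ge1$ and size $m$ is a rooted tree of depth at most $d$ with at most $m$ leaves. Let $\mathscr A(d,m,k)$ be the class of sets given by such a formula whose leaves are $k$-local sets and whose other nodes are unions or intersections. Let $\mathscr T(d,m,k)$ be the class of Lipschitz functions $T:\R^p\to\R$ that can be written as
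\begin{equation}\label{eq:class}
T=\sum_{l=1}^m g_l\,1_{E_l},
\end{equation}
where $E_1,\dots,E_m\in\mathscr A(d,m,k)$ partition $\R^p$, and each $g_l$ is $k$-local and Lipschitz.

The main examples are \emph{min-max formulas}, whose leaves are $k$-local Lipschitz functions and whose other nodes are maxima or minima. By Lemma~\ref{lem:minmax}, these belong to $\mathscr T(d,m,2k)$. For instance, the statistics
\[
\min_i\max_j\,(x_j-c_{ij}),\qquad \min_{\theta\in\Theta}\|x-\theta\|_\infty,\qquad \max_{J\in\mathcal J}\min_{j\in J}x_j
\]
have depth two, for any array $(c_{ij})$, finite set $\Theta\subset\R^p$, and family $\mathcal J$ of index sets. Statistics can also be combined. If $T_1,\dots,T_r\in\mathscr T(d,m,k)$ and $\psi$ is Lipschitz on $\R^r$, then intersecting the partitions shows that $\psi(T_1,\dots,T_r)\in\mathscr T(d+1,rm^r,rk)$.

\begin{theorem}[Gaussian approximation]\label{thm:main}
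Suppose $\rho>0$. Let $T\in\mathscr T(d,m,k)$, $\delta\in(0,1)$, and $L=k+\log(mpn/\delta)$. Then
\[
\dd_\delta\big(T(S_n),T(Y)\big)\ \le\ \frac{\nu^3(CL)^{2d+7}}{\rho\,\sqrt n}+\frac{(CL)^{d+3/2}\,\Delta}{\sqrt\rho}.
\]
\end{theorem}

\noindent\emph{Remarks.} The distribution of $T(Y)$ is not assumed to be anti-concentrated. Since $\delta$ enters only through its logarithm, the bound is also informative far into the tails. Only $\Sigma$ needs to be invertible, and not $\E[X_1X_1^\top]$, which is what makes the result applicable to the bootstrap. When $T$ is the maximum defining a rectangle, Nazarov's inequality turns Theorem~\ref{thm:main} into the main result of \cite{L22}, up to the power of the logarithm.

\subsection{Non-convex sets}

Consider a set $A$ given by a formula of depth $d$ and size $m$ whose leaves are half-spaces. Each leaf is either an upper constraint $\{x_j\le a\}$ or a lower constraint $\{x_j\ge a\}$, and strict inequalities are allowed. We write $A\in\mathscr B(d,m,\varsigma)$ if, whenever an upper and a lower constraint involve the same coordinate, their thresholds differ by at least $\varsigma\in(0,\infty]$.

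For example, any union of $N$ orthants $\{x:x\le a\}$ lies in $\mathscr B(2,Np,\infty)$. Any union of $N$ symmetric rectangles with sides of length at least $\varsigma$ lies in $\mathscr B(2,2Np,\varsigma)$.

Define $T_A$ by replacing upper constraints with $x_j-a$, lower constraints with $a-x_j$, intersections with maxima, and unions with minima. Then
\begin{equation}\label{eq:TA}
\{T_A<0\}\subset A\subset\{T_A\le0\}.
\end{equation}

\begin{theorem}[Anti-concentration]\label{thm:anti}
If $\rho>0$ and $A\in\mathscr B(d,m,\varsigma)$, then for all $\e>0$,
\[
\P\big(|T_A(Y)|\le\e\big)\ \le\ \e\,C^d\log^{d-1}(m)\Big(\sqrt{\tfrac{\log p}{\rho}}+\tfrac1\varsigma\Big).
\]
\end{theorem}

\begin{theorem}[Berry-Esseen bound]\label{thm:kolm}
If $\rho>0$ and $L=\log(mpn)$, then
\[
\sup_{A\in\mathscr B(d,m,\varsigma)}\big|\P(S_n\in A)-\P(Y\in A)\big|\ \le\ \Big(\frac1{\sqrt\rho}+\frac1\varsigma\Big)\Big(\frac{\nu^3(CL)^{3d+7}}{\rho\,\sqrt n}+\frac{(CL)^{2d+1}\Delta}{\sqrt\rho}\Big).
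\]
\end{theorem}

\noindent\emph{Remarks.} Theorem~\ref{thm:anti} shows that the density of $\min_{i\le N}\max_j(Y_j-c_{ij})$ is at most $C\log(Np)\sqrt{\log(p)/\rho}$. It is a Gaussian counterpart of Boppana's bound on the influence of circuits \cite{Bop97}. If $\Delta=0$ and $(d,\nu,\rho,\varsigma)$ are fixed, then the bound in Theorem~\ref{thm:kolm} vanishes as long as $\log(mp)=o(n^{1/(6d+14)})$. Thus the number of constraints may grow exponentially in a power of $n$.

\subsection{Unrestricted covariance and large depth}

A \emph{min-max circuit} is a directed acyclic graph whose input nodes are functions $\pm x_j$. Each other node computes the maximum or the minimum of at most $m$ terms, where each term is an earlier node plus a constant. The depth is the length of the longest path.

\begin{theorem}\label{thm:gen}
Let $T$ be the output of a min-max circuit of depth $d\ge1$. Let $\delta\in(0,1)$ and $L=\log(mpn/\delta)$. Then, with no condition on $\rho$,
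\[
\dd_\delta\big(T(S_n),T(Y)\big)\ \le\ Cd^2L\big(\nu L\,n^{-1/4}+\sqrt\Delta\big).
\]
\end{theorem}

\noindent\emph{Remarks.} This extends the near $n^{-1/4}$ rate of \cite{CCKK22} to nested maxima and minima. Since $p$ numbers can be sorted by a network of depth $O(\log p)$ \cite{AKS83}, the theorem applies to each order statistic $x_{(r)}$, whatever its rank. It also applies to the step-up statistics $\max_r(x_{(r)}-c_r)$ that underlie the Simes and Benjamini-Hochberg procedures. In all these cases, the bound is $C\nu L^4n^{-1/4}$ with $L=\log(pn/\delta)$ when $\Delta=0$.

\subsection{Bootstrap approximation}

Let $\bar X$ and $\widehat\Sigma=\frac1n\sum_i(X_i-\bar X)(X_i-\bar X)^\top$ be the sample mean and covariance. Let $S_n^*=n^{-1/2}\sum_iX_i^*$, where $X_1^*,\dots,X_n^*$ are conditionally i.i.d.\ given the data. They are drawn either uniformly from $X_1-\bar X,\dots,X_n-\bar X$ (the empirical bootstrap), or from $N(0,\widehat\Sigma)$ (the multiplier bootstrap). The law of $S_n^*$ is always understood conditionally on the data.

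\begin{theorem}[Bootstrap approximation]\label{thm:boot}
Suppose $\Delta=0$. With probability at least $1-C/n$, the following statements hold for both bootstraps, simultaneously for all choices of the parameters, statistics, and sets.
\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{thm:main}, $\ \dd_\delta(T(S_n^*),T(S_n))\le\nu^3(CL)^{2d+10}/(\rho\sqrt n)$.
\item[(ii)] In the setting of Theorem~\ref{thm:kolm},
\[
\sup_{A\in\mathscr B(d,m,\varsigma)}\big|\P(S_n^*\in A\,|\,X)-\P(S_n\in A)\big|\ \le\ \Big(\frac1{\sqrt\rho}+\frac1\varsigma\Big)\frac{\nu^3(CL)^{3d+10}}{\rho\,\sqrt n}.
\]
\item[(iii)] In the setting of Theorem~\ref{thm:gen}, $\ \dd_\delta(T(S_n^*),T(S_n))\le C\nu d^2L^3n^{-1/4}$.
\end{enumerate}
\end{theorem}

\noindent\emph{Inference.} Fix $T$, let $\widehat q$ be the conditional $1-\alpha$ quantile of $T(S_n^*)$, and let $\e$ be the bound in (i) or (iii). On the event in the theorem, $\widehat q+\e$ is at least the $1-\alpha-\delta$ quantile of $T(S_n)$. Hence $\P(T(S_n)>\widehat q+\e)\le\alpha+\delta+C/n$, even for statistics that are not anti-concentrated.

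\subsection{Necessity of the conditions}

\begin{proposition}\label{prop:limits}
For all large $n$, each of the following can occur with $\nu\le C$ and $\Delta=0$.
\begin{enumerate}
\item[(i)] For any fixed $d\ge3$, we have $\Sigma=I_p$, and some $A\in\mathscr B(d,m,\infty)$ satisfies $|\P(S_n\in A)-\P(Y\in A)|\ge1/4$, where $\log(mp)\le C_d\,n^{1/(2d-4)}$ and $C_d$ depends only on $d$.
\item[(ii)] We have $p=2$ and $\rho=0$, and a union $A$ of $n+1$ orthants satisfies $\P(S_n\in A)=1$ and $\P(Y\in A)=0$.
\item[(iii)] We have $p=\rho=1$, and some $A\in\mathscr B(2,2n+2,n^{-1/2})$ satisfies $|\P(S_n\in A)-\P(Y\in A)|\ge1/4$.
\item[(iv)] We have $\Sigma=I_p$ and $p\le2n^3$, and some convex Lipschitz $T$ satisfies $\dd_{1/4}(T(S_n),T(Y))\ge1/2$.
\end{enumerate}
\end{proposition}

\noindent\emph{Remarks.} By (i), the exponent $3d+7$ in Theorem~\ref{thm:kolm} cannot be lowered below $d-2$. Part (ii) shows that the eigenvalue condition, although removable for rectangles, is essential for their unions. Part (iii) accounts for the factor $1/\varsigma$. Part (iv) shows that convexity cannot take the place of the complexity condition in Theorem~\ref{thm:main}.

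\section{The main steps in the proof of Theorem~\ref{thm:main}}\label{sec:steps}

\noindent\emph{Preliminary comments.} Let $h(u)=1/(1+e^{-u})$. For a Lipschitz function $T$ and $\tau>0$, put
\[
f(x,t)=h\big((t-T(x))/\tau\big).
\]
Since $|(\ln h')'|\le1$, we have
\begin{equation}\label{eq:stable}
0<\partial_tf(x',t')\ \le\ e^{(\|x'-x\|_\infty+|t'-t|)/\tau}\,\partial_tf(x,t).
\end{equation}

\noindent\emph{Lindeberg interpolation.} Let $Y_1,\dots,Y_n$ be i.i.d.\ copies of $Y$, independent of the data. Define
\[
W_i=\frac1{\sqrt n}\Big(\sum_{l<i}X_l+\sum_{l>i}Y_l\Big),\qquad U_i=W_i+\frac{X_i}{\sqrt n},\qquad U_0=\frac1{\sqrt n}\sum_{l=1}^nY_l.
\]
Then $U_n=S_n$ and $U_{i-1}=W_i+Y_i/\sqrt n$. Also put
\[
F_i(t)=\E f(U_i,t),\qquad \Omega_i(t)=\E\,\partial_tf(W_i,t).
\]
The next lemma converts errors proportional to $\Omega_i$ into shifts of the threshold. It uses only the fact that the entries of $X_1$ and $Y$ have $\psi_1$-norm at most $2\nu$.

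\begin{lemma}\label{lem:shift}
Let $\tau\ge c_1\nu\log(p)/\sqrt n$, with $c_1$ as in Lemma~\ref{lem:tail}, and let $\eta\in(0,1)$. Suppose there are numbers $e_1,\dots,e_{n-1}\in[0,\tau/6]$ such that
\begin{equation}\label{eq:step}
|F_i(t)-F_{i-1}(t)|\ \le\ e_i\big(\Omega_i(t)+\eta/\tau\big)\qquad\text{for all }t\in\R\text{ and }i\le n-1.
\end{equation}
Then $\dd_{(n+2)\eta}(T(S_n),T(Y))\le6\sum_ie_i+C\tau\log(1/\eta)$.
\end{lemma}

\begin{proof}
If $|t'-t|\le\tau$, then \eqref{eq:stable}, independence, and Lemma~\ref{lem:tail}(i) give
\[
F_{i-1}'(t')\ \ge\ e^{-1}\,\E\big[e^{-\|Y_i\|_\infty/(\tau\sqrt n)}\big]\,\Omega_i(t)\ \ge\ \Omega_i(t)/6.
\]
Therefore \eqref{eq:step} implies
\[
F_{i-1}(t-6e_i)-\eta\ \le\ F_i(t)\ \le\ F_{i-1}(t+6e_i)+\eta .
\]
Next, with $u=\tau\ln(1/\eta)$, we have
\[
1\{T(x)\le t-u\}-\eta\ \le\ f(x,t)\ \le\ 1\{T(x)\le t+u\}+\eta.
\]
Chaining these inequalities gives $\dd_{(n+1)\eta}(T(U_{n-1}),T(Y))\le6\sum_ie_i+2u$. Lastly, $|T(U_n)-T(U_{n-1})|\le\|X_n-Y_n\|_\infty/\sqrt n$. By Lemma~\ref{lem:tail}(i), this is at most $C\tau\log(1/\eta)$ with probability at least $1-\eta$.
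\end{proof}

To verify \eqref{eq:step}, let $\zeta\sim N(0,I_p)$, and for $s>0$ define
\[
\varphi_s(x,t)=\E f(x+s\zeta,t).
\]
The following bound is the heart of the argument, and is proved in Section~\ref{sec:deriv}. Gradients are taken with respect to $x$.

\begin{proposition}\label{prop:deriv}
Let $T\in\mathscr T(d,m,k)$, $s,\tau>0$, and $\eta\in(0,1)$. Put $\beta=\big(C(k+\log(mp/\eta))\big)^{d+3/2}$. Then for $q\in\{1,2\}$ and all $(x,t)$,
\[
\|\nabla^{q+1}\varphi_s(x,t)\|_1\ \le\ (\beta/s)^q\big(\partial_t\varphi_s(x,t)+\eta/\tau\big).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\eta=\delta/(n+2)$, so that $\beta\le(CL)^{d+3/2}$. Put
\[
\tau=\frac{c_2\,\nu^3L^3\beta^2}{\rho\sqrt n},
\]
where $c_2\ge c_1$ is a large absolute constant.

Fix $i\le n-1$ and let $s_i=\sqrt{\rho(n-i)/n}$. Since $\Sigma-\rho I_p$ is positive semidefinite, $W_i$ has the law of $W_i'+s_i\zeta$, with $W_i'$ independent of $(\zeta,X_i,Y_i)$. This is the implicit smoothing of \cite{L22}. It gives
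\[
F_i(t)-F_{i-1}(t)=\E\Big[\varphi_{s_i}\big(W_i'+\tfrac{X_i}{\sqrt n},t\big)-\varphi_{s_i}\big(W_i'+\tfrac{Y_i}{\sqrt n},t\big)\Big],\qquad \Omega_i(t)=\E\,\partial_t\varphi_{s_i}(W_i',t).
\]

Expand both terms to second order around $W_i'$. The linear terms have mean zero. By Proposition~\ref{prop:deriv}, the expected quadratic terms differ by at most
\[
\frac{\Delta\beta}{2ns_i}\big(\Omega_i(t)+\eta/\tau\big).
\]
The inequality \eqref{eq:stable} is inherited by $\partial_t\varphi_s$. So Proposition~\ref{prop:deriv} bounds the expected remainder for $X_i$ by
\[
\frac{\beta^2}{6s_i^2n^{3/2}}\;\E\Big[\|X_i\|_\infty^3\,e^{\|X_i\|_\infty/(\tau\sqrt n)}\Big]\big(\Omega_i(t)+\eta/\tau\big),
\]
and likewise for $Y_i$. In view of Lemma~\ref{lem:tail}(i), the condition \eqref{eq:step} holds with
\[
e_i=\frac{\Delta\beta}{\sqrt{\rho\,n(n-i)}}+\frac{C\nu^3L^3\beta^2}{\rho\sqrt n\,(n-i)}.
\]
Because $\Delta\le C\nu^2$ and $\rho\le1$, we have $e_i\le\tau/6$ when $c_2$ is large. Also,
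\[
\sum_{i<n}e_i\ \le\ \frac{2\Delta\beta}{\sqrt\rho}+\frac{C\nu^3L^4\beta^2}{\rho\sqrt n},\qquad \tau\log(1/\eta)\ \le\ \frac{C\nu^3L^4\beta^2}{\rho\sqrt n}.
\]
Lemma~\ref{lem:shift} completes the proof. \qed

\section{Preparatory items}\label{sec:prep}

\subsection{Min-max formulas}

\begin{lemma}\label{lem:minmax}
A min-max formula of depth $d$ and size $m$, whose leaves $g_l$ are $k$-local and Lipschitz, belongs to $\mathscr T(d,m,2k)$.
\end{lemma}

\begin{proof}
Maxima and minima preserve the Lipschitz property. Order the children of each node. Given $x$, start at the root and repeatedly move to the first child that attains the value of its parent. Let $E_l$ be the set of $x$ for which this path ends at leaf $l$. These sets partition $\R^p$, and $T=g_l$ on $E_l$.

Write $T_w$ for the value of a node $w$. Working upward from leaf $l$ shows that $E_l$ is the intersection of the events $\{T_w\diamond_w g_l\}$, where $w$ ranges over the siblings of the nodes on the path to $l$. The relation $\diamond_w$ is $<$ or $\le$ below a maximum, and $>$ or $\ge$ below a minimum. It is strict when $w$ precedes its sibling on the path. Each such event is a formula of depth at most $d-1$ in the $2k$-local sets $\{g_{l'}\diamond_w g_l\}$, and each leaf $l'$ is used at most once.
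\end{proof}

\subsection{A relative Fourier bound}

For $G:\{-1,1\}^p\to\{0,1\}$ and a uniform random vector $\varepsilon\in\{-1,1\}^p$, let $\widehat G(I)=\E[G(\varepsilon)\prod_{j\in I}\varepsilon_j]$. Define
\[
\mathsf L_r(G)=\sum_{|I|=r}|\widehat G(I)|.
\]
We use the following theorem of Tal \cite{Tal17}, in the form quoted in \cite{RT22}. If $G$ is computed from the variables and their negations by a circuit of depth $D\ge2$ with at most $N$ AND and OR gates of unbounded fan-in, then
\begin{equation}\label{eq:tal}
\mathsf L_r(G)\ \le\ (C\log N)^{(D-1)r}\qquad\text{for all }r\ge1.
\end{equation}
When $D=r=1$, direct calculation gives $\mathsf L_1(G)\le1$.

\begin{lemma}\label{lem:rel}
Let $G$ be given by an AND/OR formula of depth $d$ and size $m$, whose leaves are arbitrary Boolean functions of at most $k$ variables. Let $\eta\in(0,1)$, and put
\begin{equation}\label{eq:b}
b=\big(C(k+\log(m/\eta))\big)^{d+1}.
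\end{equation}
Then $\mathsf L_r(G)\le b^r(\E G+\eta)$ for all $r\ge1$.
\end{lemma}

\begin{proof}
After removing nodes with one child, we may assume there are at most $m$ gates. Write each leaf below an OR gate as an OR of at most $2^k$ ANDs. Write each leaf below an AND gate as an AND of at most $2^k$ ORs. After merging with the parent gates, $G$ is computed at depth $d+1$ with at most $m2^{k+1}$ gates.

Let $\mu=\E G$, which we may assume is positive, and let $M=\min\{\lfloor1/\mu\rfloor,\lceil1/\eta\rceil\}$. Let $\widetilde G=1-\prod_{a=1}^M(1-G_a)$ be the OR of $M$ copies of $G$ on disjoint sets of variables. It has depth $d+2$ and at most $Mm2^{k+1}+1$ gates.

If $I$ is a non-empty set of variables within one copy, then the Fourier coefficient of $\widetilde G$ at $I$ is $(1-\mu)^{M-1}\widehat G(I)$. Therefore \eqref{eq:tal} gives
\[
M(1-\mu)^{M-1}\,\mathsf L_r(G)\ \le\ \mathsf L_r(\widetilde G)\ \le\ \big(C(k+\log(m/\eta))\big)^{(d+1)r}.
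\]
Since $\mu\le1/M$, we have $(1-\mu)^{M-1}\ge1/e$. Also $1/M\le2\mu+\eta$, and the result follows.
\end{proof}

\subsection{From bits to independent coordinates}

\begin{lemma}\label{lem:product}
Let $Z\in\R^p$ have independent coordinates, and let $Z'$ be an independent copy. Let $u_1,\dots,u_p$ be functions with $\E u_j(Z_j)=0$, and put $V=\max_j|u_j(Z_j)-u_j(Z_j')|$. If $E\in\mathscr A(d,m,k)$, $a>0$, $\eta\in(0,1)$, and $b$ is as in \eqref{eq:b}, then
\begin{equation}\label{eq:product}
\sum_{|I|=r}\Big|\E\Big[1_E(Z)\prod_{j\in I}u_j(Z_j)\Big]\Big|\ \le\ b^r\Big(a^r\big(\P(Z\in E)+\eta\big)+2\,\E\big[V^r1\{V>a\}\big]\Big).
\end{equation}
If $k=r=1$, then the left side is also at most $(C\log m)^{d-1}\,\E V$.
\end{lemma}

\begin{proof}
For $\varepsilon\in\{-1,1\}^p$, let $Z^\varepsilon_j$ equal $Z_j$ if $\varepsilon_j=1$, and $Z_j'$ otherwise. For every $\varepsilon$, the pair $(Z^\varepsilon,Z^{-\varepsilon})$ has the law of $(Z,Z')$. Put $D_j=u_j(Z_j)-u_j(Z_j')$, and note that $u_j(Z_j^\varepsilon)-u_j(Z_j^{-\varepsilon})=\varepsilon_jD_j$.

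Define the random Boolean function $G(\varepsilon)=1_E(Z^\varepsilon)$, and let $\varepsilon$ be uniform and independent of $(Z,Z')$. Since the variables $u_j(Z_j')$ are centered and independent,
\[
\E\Big[1_E(Z)\prod_{j\in I}u_j(Z_j)\Big]=\E\Big[1_E(Z)\prod_{j\in I}D_j\Big]=\E\Big[G(\varepsilon)\prod_{j\in I}\varepsilon_jD_j\Big]=\E\Big[\widehat G(I)\prod_{j\in I}D_j\Big].
\]
Hence the left side of \eqref{eq:product} is at most $\E[V^r\mathsf L_r(G)]$.

For each value of $(Z,Z')$, Lemma~\ref{lem:rel} applies to $G$ and gives $\mathsf L_r(G)\le b^r(\widehat G(\emptyset)+\eta)\le2b^r$. Also $\E\widehat G(\emptyset)=\P(Z\in E)$. Splitting according to whether $V\le a$ proves \eqref{eq:product}. If $k=1$, then each leaf of $G$ is a constant, a variable, or a negated variable, and so \eqref{eq:tal} applies directly with $D=d$.
\end{proof}

\section{Proof of Proposition~\ref{prop:deriv}}\label{sec:deriv}

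Let $\eta_0=\eta/m$ and $\ell=\log(p/\eta_0)$. Let $b\ge k$ be given by \eqref{eq:b} with $\eta_0$ in place of $\eta$. Fix $(x,t)$ and write $y=x+s\zeta$. In the representation \eqref{eq:class}, let $J_l$ be the set of at most $k$ coordinates on which $g_l$ depends, and put
\[
w_l=\tfrac1\tau\,h'\big((t-g_l(y))/\tau\big)\in(0,1/\tau],\qquad \pi_l=\P(y\in E_l\,|\,\zeta_{J_l}).
\]
The weight $w_l$ is a function of $\zeta_{J_l}$, and so
\begin{equation}\label{eq:density}
\partial_t\varphi_s(x,t)=\sum_{l=1}^m\E[w_l1_{E_l}(y)]=\sum_{l=1}^m\E[w_l\pi_l].
\end{equation}

\noindent\emph{The first derivative.} Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Consequently,
\[
\nabla\varphi_s(x,t)=-\sum_l\E\big[w_l1_{E_l}(y)\nabla g_l(y)\big].
\]
Further derivatives may be placed on the Gaussian density. With $H_1=\zeta$ and $H_2=\zeta\zeta^\top-I_p$, this gives
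\[
\nabla^{q+1}\varphi_s(x,t)=-s^{-q}\sum_l\E\big[w_l1_{E_l}(y)\,\nabla g_l(y)\otimes H_q\big].
\]
The vector $\nabla g_l(y)$ is a function of $\zeta_{J_l}$, and $\|\nabla g_l(y)\|_1\le1$ almost surely. Therefore
\begin{equation}\label{eq:reduce}
\|\nabla^{q+1}\varphi_s(x,t)\|_1\ \le\ s^{-q}\sum_l\E\Big[w_l\,\big\|\E[1_{E_l}(y)H_q\,|\,\zeta_{J_l}]\big\|_1\Big].
\end{equation}

\noindent\emph{The remaining derivatives.} Fix $l$, write $J=J_l$, and let $\E_J$ denote expectation given $\zeta_J$. Conditionally on $\zeta_J$, the event $\{y\in E_l\}$ is a set in $\mathscr A(d,m,k)$ for the other coordinates of $\zeta$.

Apply Lemma~\ref{lem:product} with $u_j(z)=z$ and $a=C\sqrt\ell$, and again with $u_j(z)=z^2-1$ and $a=C\ell$. In both cases, Gaussian tail bounds give $\E[V^r1\{V>a\}]\le\eta_0$ for $r\le2$. With all indices ranging outside $J$, we obtain
\begin{align*}
\sum_j\big|\E_J[1_{E_l}(y)\,\zeta_j]\big|&\le C\,b\sqrt\ell\,(\pi_l+\eta_0),\\
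\sum_{j\ne j'}\big|\E_J[1_{E_l}(y)\,\zeta_j\zeta_{j'}]\big|&\le C\,b^2\ell\,(\pi_l+\eta_0),\\
\sum_j\big|\E_J[1_{E_l}(y)\,(\zeta_j^2-1)]\big|&\le C\,b\,\ell\,(\pi_l+\eta_0).
\end{align*}
Coordinates in $J$ factor out of $\E_J$, and there are at most $k\le b$ of them. Adding the entries of $H_q$ that have zero, one, or two indices in $J$ gives
\[
\big\|\E_J[1_{E_l}(y)H_q]\big\|_1\ \le\ C\,b^q\big(\|\zeta_J\|_\infty+\sqrt\ell\big)^q(\pi_l+\eta_0).
\]

Now insert this bound in \eqref{eq:reduce}. On the event $\|\zeta\|_\infty\le C\sqrt\ell$, the $l$th term contributes at most $C(b\sqrt\ell)^q(\E[w_l\pi_l]+\eta_0/\tau)$. On the complement, we use $w_l\le1/\tau$ and a Gaussian tail bound to see that it contributes at most $Cb^q\eta_0/\tau$. Summing over $l$ and using \eqref{eq:density} proves the result, since $Cb\sqrt\ell\le\beta$. \qed

\section{Proofs of Theorems~\ref{thm:anti} and~\ref{thm:kolm}}\label{sec:anti}

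\noindent\emph{Proof of Theorem~\ref{thm:anti}.} We may assume $\e\le\varsigma/8$, since otherwise the bound exceeds one. For each $j$, choose a smooth function $v_j:\R\to[-1,1]$ with $|v_j'|\le C/\varsigma$. We require $v_j=-1$ within distance $\varsigma/4$ of every upper threshold on coordinate $j$, and $v_j=1$ within distance $\varsigma/4$ of every lower threshold. (If $\varsigma=\infty$, then $v_j$ is constant.)

Let $(\Psi_u)_{u\in\R}$ be the flow of the vector field $(v_1(x_1),\dots,v_p(x_p))$. It acts on each coordinate separately, by increasing maps. At time $3\e$, it sends $a+\e$ to $a-2\e$ if $a$ is an upper threshold, and it sends $a-\e$ to $a+2\e$ if $a$ is a lower threshold. So if a leaf of $T_A$ is at most $\e$ at a point $x$, then it is at most $-2\e$ at $\Psi_{3\e}(x)$. The same implication follows for $T_A$ itself. With $B=\{T_A\le-2\e\}$, we conclude that
\begin{equation}\label{eq:flow}
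\P(|T_A(Y)|\le\e)\ \le\ \P(\Psi_{3\e}(Y)\in B)-\P(Y\in B).
\end{equation}

Write $Y=W+\sqrt\rho\,\zeta$ with $W$ independent of $\zeta$, and condition on $W$. A change of variables and the group property of the flow give
\[
\frac{\partial}{\partial u}\,\P(\Psi_u(Y)\in B\,|\,W)=\sum_{j=1}^p\E\Big[1\{Y\in\Psi_u^{-1}(B)\}\Big(\frac{v_j(Y_j)\zeta_j}{\sqrt\rho}-v_j'(Y_j)\Big)\,\Big|\,W\Big].
\]
The set $\Psi_u^{-1}(B)$ belongs to $\mathscr A(d,m,1)$. Given $W$, the $j$th factor in parentheses depends only on $\zeta_j$, and it has mean zero by Gaussian integration by parts. By the last statement of Lemma~\ref{lem:product}, the derivative is at most
\[
C^d\log^{d-1}(m)\big(\sqrt{\log(p)/\rho}+1/\varsigma\big).
\]
Integrating over $u\in[0,3\e]$ and using \eqref{eq:flow} finishes the proof. \qed

\medskip\noindent\emph{Proof of Theorem~\ref{thm:kolm}.} By Lemma~\ref{lem:minmax}, we have $T_A\in\mathscr T(d,m,2)$. Let $\e$ be the bound of Theorem~\ref{thm:main} with $\delta=1/(2n)$. By \eqref{eq:TA}, both $\P(S_n\in A)$ and $\P(Y\in A)$ lie between
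\[
\P(T_A(Y)\le-2\e)-\delta\qquad\text{and}\qquad\P(T_A(Y)\le\e)+\delta .
\]
Their difference is therefore at most $\P(|T_A(Y)|\le2\e)+2\delta$, and Theorem~\ref{thm:anti} gives the result. \qed

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

Let $\eta=\delta/(2n+4)$ and $\tau=c_3(\nu Ln^{-1/4}+\sqrt\Delta)$, where $c_3\ge c_1$ is a large absolute constant.

\medskip\noindent\emph{Smoothing the circuit.} As in \cite{BBC18}, we use nested soft maxima. With $\gamma=1/(d\tau)$, replace each maximum by $\gamma^{-1}\ln\sum_ie^{\gamma z_i}$, and each minimum by $-\gamma^{-1}\ln\sum_ie^{-\gamma z_i}$. The resulting function $\widetilde T$ is Lipschitz, and
\begin{equation}\label{eq:soft}
|\widetilde T-T|\ \le\ d\log(m)/\gamma\ =\ d^2\tau\log m .
\end{equation}
The gradient of each smoothed gate has $\ell_1$-norm one, and its $r$th derivative has $\ell_1$-norm at most $C\gamma^{r-1}$ for $r\le4$. Let $a_r(j)$ be the supremum of the $\ell_1$-norm of the $r$th derivative over nodes of depth at most $j$. Then $a_1\le1$, and $a_r(0)=0$ for $r\ge2$. The chain rule gives
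\begin{align*}
a_2(j+1)&\le a_2(j)+C\gamma,\\
a_3(j+1)&\le a_3(j)+C\gamma a_2(j)+C\gamma^2,\\
a_4(j+1)&\le a_4(j)+C\gamma\big(a_3(j)+a_2(j)^2\big)+C\gamma^2a_2(j)+C\gamma^3.
\end{align*}
Hence $a_r(d)\le C(d\gamma)^{r-1}=C\tau^{1-r}$. Now define $f$, $F_i$, and $\Omega_i$ as in Section~\ref{sec:steps}, with $\widetilde T$ in place of $T$. Since $|h^{(r)}|\le Ch'$, we have
\begin{equation}\label{eq:softderiv}
\|\nabla^rf\|_1\ \le\ C\tau^{1-r}\,\partial_tf\qquad\text{for }1\le r\le4.
\end{equation}

\noindent\emph{Equal covariances.} First let the Gaussian summands have covariance $\Sigma'=\E[X_1X_1^\top]$. For $i\le n-1$, expand $F_i-F_{i-1}$ to third order around $W_i$. The terms of orders one and two cancel. By \eqref{eq:stable}, \eqref{eq:softderiv}, and Lemma~\ref{lem:tail}(i), the remainders contribute at most $C\nu^4L^4\tau^{-3}n^{-2}\,\Omega_i(t)$.

For the cubic term, let $\langle c_{jl},X_1\rangle$ be the $L^2$ projection of $X_{1j}X_{1l}$ onto the linear span of the entries of $X_1$. Then
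\[
\E[X_{1j}X_{1l}X_1]=\Sigma'c_{jl}\qquad\text{and}\qquad c_{jl}^\top\Sigma'c_{jl}\le C\nu^4 .
\]
The Gaussian part of $W_i$ is $\sigma_i\xi$, where $\xi\sim N(0,\Sigma')$ and $\sigma_i^2=(n-i)/n$. Integration by parts in $\xi$ gives
\[
\sum_{j,l,r}\E[X_{1j}X_{1l}X_{1r}]\;\E\,\partial_{jlr}f(W_i,t)=\frac1{\sigma_i}\sum_{j,l}\E\big[\langle c_{jl},\xi\rangle\,\partial_{jl}f(W_i,t)\big].
\]
Let $V=\max_{j,l}|\langle c_{jl},\xi\rangle|$. By \eqref{eq:softderiv}, the right side is at most $C(\sigma_i\tau)^{-1}\E[V\partial_tf(W_i,t)]$ in absolute value. Splitting at $V=C\nu^2\sqrt L$ and using $\partial_tf\le1/\tau$ shows that
\[
\E[V\partial_tf(W_i,t)]\ \le\ C\nu^2\sqrt L\,\big(\Omega_i(t)+\eta/\tau\big).
\]
Thus \eqref{eq:step} holds with
\[
e_i=\frac{C\nu^2\sqrt L}{\tau\,n\sqrt{n-i}}+\frac{C\nu^4L^4}{\tau^3n^2}.
\]

\noindent\emph{Unequal covariances.} Next, interpolate between summands with laws $N(0,\Sigma')$ and $N(0,\Sigma)$. Now the cubic terms vanish. The same expansion gives \eqref{eq:step} with
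\[
e_i=\frac{C\Delta}{\tau n}+\frac{C\nu^4L^4}{\tau^3n^2}.
\]

In both interpolations, $\sum_ie_i\le\tau/6$ when $c_3$ is large. Two applications of Lemma~\ref{lem:shift} give $\dd_\delta(\widetilde T(S_n),\widetilde T(Y))\le C\tau L$, and \eqref{eq:soft} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:boot}}

Work on the event in Lemma~\ref{lem:tail}(ii), which does not depend on any statistic or set. For either bootstrap, the vectors $X_i^*$ are conditionally centered and i.i.d., with covariance $\widehat\Sigma$. Their entries have conditional $\psi_1$-norm at most $C\max_i\|X_i\|_\infty$. Theorems~\ref{thm:main}, \ref{thm:kolm}, and~\ref{thm:gen} therefore apply conditionally to $S_n^*$ and $Y$, with $\nu$ replaced by $C\nu\log(pn)$ and $\Delta$ replaced by $C\nu^2\log^{5/2}(pn)/\sqrt n$. They also apply to $S_n$ and $Y$. The three statements follow from the triangle inequality, using $\delta/2$ in place of $\delta$ in (i) and (iii). \qed

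\section{Proof of Proposition~\ref{prop:limits}}\label{sec:limits}

(i) We use the following result from \cite{LSSTV19}, which builds on \cite{OW07,Ama09}. For fixed $D\ge2$ and small $\theta>0$, there is a monotone AND/OR formula of depth $D$ and size at most $\exp(C_D\theta^{-1/(D-1)})$ with two properties. It accepts i.i.d.\ bits of mean $(1+\theta)/2$ with probability at least $0.9$, and it accepts i.i.d.\ bits of mean $(1-\theta)/2$ with probability at most $0.1$.

Take $D=d-1$ and $\theta=c/\sqrt n$, for a small absolute constant $c>0$. Let $\Phi$ be the standard normal distribution function, and choose $a$ so that $\Phi(a)^2=(1-\theta)/2$. Note that $a$ converges to a positive limit. Substitute the event $\{x_{2j-1}\le a\}\cap\{x_{2j}\le a\}$ for the $j$th bit. This defines a set $A\in\mathscr B(d,m,\infty)$ of the stated size, and $\P(Y\in A)\le0.1$ for $Y\sim N(0,I_p)$.

Let $X_1=\sigma\zeta$, where $\sigma^2$ is uniform on $\{1/2,3/2\}$ and independent of $\zeta\sim N(0,I_p)$. Then $S_n$ has the law of $\widehat\sigma\zeta$, where $\widehat\sigma^2$ is an average of $n$ independent copies of $\sigma^2$. For large $n$, the event $\widehat\sigma^2\le1-1/(10\sqrt n)$ has probability at least $0.4$. On this event, $\Phi(a/\widehat\sigma)^2\ge(1+\theta)/2$ if $c$ is small enough. By monotonicity, $\P(S_n\in A)\ge0.36$.

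(ii) Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, and let $\Lambda$ be the set of the $n+1$ possible values of $n^{-1/2}\sum_i\varepsilon_i$. Take $X_i=(\varepsilon_i,-\varepsilon_i)$ and $A=\bigcup_{a\in\Lambda}\{x_1\le a,\ x_2\le-a\}$. A point $(z,-z)$ belongs to $A$ exactly when $z\in\Lambda$.

(iii) Take $X_i=\varepsilon_i$, and let $A$ be the union of the closed intervals of length $n^{-1/2}$ centered at the points of $\Lambda$. Then $\P(S_n\in A)=1$, while $\P(Y\in A)\to1/2$.

(iv) Let $p\in[n^3,2n^3]$ be a power of two. Let $X_1$ be a uniformly chosen column of a $p\times p$ Hadamard matrix, multiplied by an independent sign. Then $\Sigma=I_p$. Let $P_I$ be the orthogonal projection onto the span of the columns indexed by $I$, and put
\[
T(x)=p^{-1/2}\max_{|I|=n}\|P_Ix\|_2 .
\]
This function is convex and Lipschitz. With probability tending to one, the $n$ sampled columns are distinct, and then $T(S_n)=1$. On the other hand, $\E\,T(Y)\le C\sqrt{n\log(p)/p}\to0$. \qed

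\section{Background results}\label{sec:back}

\begin{lemma}\label{lem:tail}
There is an absolute constant $c_1\ge1$ such that the following statements hold.
\begin{enumerate}
\item[(i)] Let $Z\in\R^p$ satisfy $\max_j\|Z_j\|_{\psi_1}\le2\nu$, and let $K\ge c_1\nu\log p$. Then for $0\le r\le4$ and $\eta\in(0,1)$,
\[
\E\big[\|Z\|_\infty^re^{\|Z\|_\infty/K}\big]\le C(\nu\log p)^r,\qquad \E\,e^{-\|Z\|_\infty/K}\ge\tfrac12,\qquad \P\big(\|Z\|_\infty>CK\log\tfrac1\eta\big)\le\tfrac\eta2 .
\]
\item[(ii)] With probability at least $1-C/n$,
\[
\max_i\|X_i\|_\infty\le C\nu\log(pn)\qquad\text{and}\qquad\|\widehat\Sigma-\E[X_1X_1^\top]\|_\infty\le\frac{C\nu^2\log^{5/2}(pn)}{\sqrt n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A union bound shows that $\|Z\|_\infty$ has $\psi_1$-norm at most $C\nu\log p$. Part (i) follows from the Cauchy-Schwarz, Jensen, and Markov inequalities. The first bound in (ii) is also a union bound.

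For the second, use the Marcinkiewicz-Zygmund inequality $\|\sum_i\xi_i\|_{L^q}\le C\sqrt{qn}\,\|\xi_1\|_{L^q}$ for centered i.i.d.\ variables, with $q=3\log(pn)$. Since $\|X_{1j}\|_{L^q}\le C\nu q$ and $\|X_{1j}X_{1l}\|_{L^q}\le C\nu^2q^2$, Markov's inequality and a union bound give
\[
\|\bar X\|_\infty\le\frac{C\nu q^{3/2}}{\sqrt n},\qquad \Big\|\frac1n\sum_iX_iX_i^\top-\E[X_1X_1^\top]\Big\|_\infty\le\frac{C\nu^2q^{5/2}}{\sqrt n}
\]
with probability at least $1-C/n$. Finally, $\|\bar X\bar X^\top\|_\infty\le\|\bar X\|_\infty\max_i\|X_i\|_\infty$.
\end{proof}

\end{document}
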